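\documentclass[journal,onecolumn,12pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite,url}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NI}{\mathrm{NI}}
\begin{document}
\title{Inserted Idle Time in Stochastic Scheduling on Parallel Machines: How Much Can Waiting Gain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines whether idle time helps to minimize the expected flow time of stochastic jobs on identical parallel machines. The jobs have equal weights, are all present at time zero, and cannot be preempted. For deterministic jobs, and for Bernoulli jobs, it never pays to leave a machine idle while a job is waiting. Whether this holds in general is a question from Weber's list of unsolved problems. We show that it fails by an unbounded factor, already on two machines and even if the non-idling policy is fully adaptive. We also find the growth of this factor up to its exponent. For $n$ jobs it is $(\log\log n)^{\Theta(1)}$ on two machines and $(\log n)^{\Theta(1)}$ on any fixed number of three or more machines. Consequently, no algorithm that keeps the machines busy has a constant approximation guarantee, whatever its running time.
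\end{abstract}

\section{Introduction}
Scheduling jobs of uncertain length on parallel machines is a basic task in computing and manufacturing. In the standard model, written $P\,||\,\E[\sum C_j]$, there are $n$ jobs with independent processing times of known distributions and $m$ identical machines. A job that has been started runs to completion. The goal is to minimize the expected flow time, that is, the expected sum of the completion times.

The familiar rules for this problem are non-idling: whenever a machine becomes free, it receives a waiting job. Such a rule is optimal for deterministic processing times. An optimal non-idling policy also exists for Bernoulli jobs, whose length is either zero or a job-dependent constant~\cite{ahsu,hwang}. If the jobs have different weights, idle time can be necessary~\cite{uetz}. For equal weights, the unimportance of inserted idle time is one of the problems on Weber's list~\cite{weber}. We consider it for arbitrary independent distributions.

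There is a good reason to expect idle time to be unimportant. For a given order of the jobs, idling only postpones starts, so its sole use is to wait for information about the running jobs. With equal weights, no single job is urgent. It thus seems that a policy could always bridge the wait with some harmless job and postpone the few jobs that are in doubt.

Our contributions are as follows. We give a counterexample with four jobs and two machines. We then construct, for every $m\ge2$, instances on which all non-idling policies lose an arbitrarily large factor. The instances have positive, integer, finitely supported processing times. Finally, we prove that on two machines the loss is at most $O(\log\log n)$. This improves on the polylogarithmic bound that follows from~\cite{imp} and separates two machines from three.

The instances show where the above intuition fails. A job may stall for a while, after which it either completes or turns out to be very long. All other jobs are typically so short that a non-idling policy has to start every one of them before the stall is resolved. It must therefore commit to one order for both outcomes. We arrange the jobs in layers so that one outcome calls for the first layer to be processed late, whereas the other penalizes reversing neighboring layers. No order is good for both.

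The paper proceeds as follows. Sec.~\ref{sec:model} defines the model and presents the small example. Sec.~\ref{sec:results} states the main results. We develop the lower bounds in Sec.~\ref{sec:layers} and the upper bounds in Sec.~\ref{sec:upper}. Sec.~\ref{sec:related} reviews related works and Sec.~\ref{sec:conclusions} concludes. The remaining proofs are collected in Sec.~\ref{sec:appendix}.

\section{Flow Time on Parallel Machines}
\label{sec:model}
An instance consists of $m\ge2$ machines and $n$ jobs with independent lengths $X_j\ge0$ of finite mean. A policy chooses the start times $S_j$. It knows the distributions, the lengths of the completed jobs, and the elapsed times of the running jobs~\cite{mrw}. Its cost is
\begin{equation}
\sum_j \E[X_j]+\sum_j \E[S_j],
\label{eq:cost}
\end{equation}
and we call the second sum its waiting cost. A policy is \emph{non-idling} if no machine is idle while a job is unstarted. We write $\OPT$ for the infimum of~\eqref{eq:cost} over all policies and $\NI$ for the infimum over non-idling policies. A randomized policy is a mixture of deterministic ones, so we consider deterministic policies throughout.

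Simultaneous starts are ordered as the policy issues them. A job has \emph{rank} $k$ if it is the $k$th last to start. We use two consequences of the fact that a policy cannot see the future.
\begin{itemize}
\item[(P1)] If two realizations differ only on a set of jobs, the two runs agree up to and including the first start of a job in that set. In particular, neither $S_j$ nor the rank of $j$ depends on $X_j$.
\item[(P2)] Replacing lengths that exceed $t$ by other lengths that exceed $t$ does not change the run up to and including time $t$.
\end{itemize}

Next, suppose that no machine is idle during $[t_0,S_j)$, and let $x_1\ge x_2\ge\dots$ be the lengths of the jobs started before $j$. Some machine processes none of the $m-1$ longest of these jobs, hence
\begin{equation}
S_j\le t_0+\sum_{i\ge m}x_i .
\label{eq:list}
\end{equation}
Conversely, a job that starts after $m$ jobs of length $L$ has $S_j\ge L$.

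For a first example, let $m=2$ and place jobs $1,2,3,4$ on a cycle. For $\ell=1,\dots,4$, each of the two neighbors $\ell$ and $\ell+1$ (modulo 4) has length $\varepsilon^{-2\ell}$ with probability $\varepsilon^{\ell}$. Each job thus has two large values, and otherwise its length is $\varepsilon$. As $\varepsilon\to0$,
\begin{equation*}
\E[\min\{X_i,X_j\}]=\begin{cases}1+O(\varepsilon),&\text{if $i$ and $j$ are neighbors,}\\ O(\varepsilon),&\text{if $i$ and $j$ are opposite.}\end{cases}
\end{equation*}
Let $\mathcal{E}_\ell$ be the event that jobs $\ell$ and $\ell+1$ have length $\varepsilon^{-2\ell}$ and the other two have length $\varepsilon$. Every job that starts after both long jobs on $\mathcal{E}_\ell$ adds at least $1-O(\varepsilon)$ to the waiting cost.

A non-idling policy starts two jobs at time zero. If they are neighbors, two jobs wait on their event $\mathcal{E}_\ell$. Suppose they are opposite, say $1$ and $3$. If $3$ completes at time $\varepsilon$ and $1$ does not, the policy must start a neighbor of $1$, and by (P1) and (P2) always the same one. One job then waits on the event $\mathcal{E}_\ell$ of this pair. The same happens on a different event with $1$ and $3$ exchanged. In either case the waiting cost is at least $2-O(\varepsilon)$.

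Now start only job $1$ and leave the second machine idle until time $\varepsilon$. If job $1$ has completed, continue in the order $2,4,3$, which costs $O(\varepsilon)$. Otherwise, continue in the order $3,2,4$. By~\eqref{eq:list}, the waiting time is then at most
\begin{equation*}
3\varepsilon+2\min\{X_1,X_3\}+\min\{X_1,X_2\}+\min\{X_2,X_3\}.
\end{equation*}
This branch has probability $O(\varepsilon)$ and is independent of $(X_2,X_3)$. The total waiting cost is therefore at most $1+O(\varepsilon)$, and $\OPT<\NI$ for small $\varepsilon$.

In this example the flow time is dominated by the first sum in~\eqref{eq:cost}, so the relative gain is tiny. It leaves open whether idle time is unimportant up to a constant factor.

\section{The Price of Non-Idling}
\label{sec:results}
We use the following measure. The notations $O_m$ and $\Omega_m$ hide positive constants that depend only on $m$.
\begin{definition}[Price of Non-Idling]
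The price of non-idling $\rho_m(n)$ is the supremum of $\NI/\OPT$ over all instances with $m$ machines, at most $n$ jobs, and $\OPT>0$.
\end{definition}
\begin{theorem}[Lower Bounds]
\label{th:lower}
As $n\to\infty$, it holds that $\rho_2(n)=\Omega\bigl((\log\log n)^{1/18}\bigr)$ and, for every $m\ge3$, that $\rho_m(n)=\Omega_m\bigl((\log n)^{1/(5m^3)}\bigr)$. Both bounds are attained by finitely supported, positive integer lengths.
\end{theorem}
\begin{theorem}[Upper Bounds]
\label{th:upper}
As $n\to\infty$, it holds that $\rho_2(n)=O(\log\log n)$ and, for every $m\ge3$, that $\rho_m(n)=O_m(\log n)$.
\end{theorem}
Th.~\ref{th:lower} is our main result. The new part of Th.~\ref{th:upper} is the case $m=2$. For $m\ge3$ a polylogarithmic bound is due to~\cite{imp}, and we include the short derivation only for completeness. The two theorems immediately give the following.
\begin{corollary}[Two Machines versus Three]
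We have $\rho_2(n)=(\log\log n)^{\Theta(1)}$ and $\rho_m(n)=(\log n)^{\Theta(1)}$ for each fixed $m\ge3$. For no $m\ge2$ does an algorithm that outputs non-idling policies have a constant approximation ratio.
\end{corollary}
The exponents in the two theorems do not match, and we have not optimized those of Th.~\ref{th:lower}. The policies in Th.~\ref{th:upper} are shown to exist, and we make no claim about computing them efficiently.

\section{Layered Instances}
\label{sec:layers}
This section constructs, for each integer $a\ge2$, an instance with $\NI/\OPT=\Omega_m(a)$. We write $[k]=\{1,\dots,k\}$.

\subsection{Jobs and levels}
Fix the parameters
\begin{equation*}
D=a^m,\qquad b=aD^{2m},\qquad C=b^m,\qquad
Q_s=\begin{cases}2^s,&m=2,\\ C,&m\ge3,\end{cases}\quad s\in[C],
\end{equation*}
and
\begin{equation*}
K=1+D\sum_{s=1}^{C}Q_s,\qquad \varepsilon=\frac{1}{8KD},\qquad N=16m\,\varepsilon^{-mK}.
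\end{equation*}

There are $D+1$ \emph{layers} $J_0,\dots,J_D$. Each layer contains $N$ jobs for every combination of a \emph{segment} in $[C]$ and an \emph{address} $\omega\in[Q_1]\times\dots\times[Q_C]$. Let $M$ be the number of jobs in a layer. In addition there is a set $U$ of $DM$ jobs, so that $n=(2D+1)M$.

There are $K$ \emph{levels}. Level $\ell$ has two disjoint sets of jobs $T_\ell$ and $P_\ell$, a ratio $r_\ell$, and a weight $w_\ell$. For level $1$,
\begin{equation*}
T_1=U,\qquad P_1=J_0,\qquad r_1=a,\qquad w_1=D .
\end{equation*}
Levels $2,\dots,K$ are the triples $(d,s,v)$ with $d\in[D]$, $s\in[C]$, and $v\in[Q_s]$, in any order. They have $r_\ell=b$, $w_\ell=1$, and
\begin{align*}
T_\ell&=\{\text{jobs of $J_{d-1}$ with $\omega_s=v$}\},\\
P_\ell&=\{\text{jobs of $J_d$ in segment $s$ with $\omega_s=v$}\}.
\end{align*}
The sets $P_1,\dots,P_K$ partition $J_0\cup\dots\cup J_D$. Every $|T_\ell|$ is a multiple of $N$, and
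\begin{equation}
|T_\ell|=r_\ell^m|P_\ell|,\qquad \sum_\ell w_\ell|P_\ell|=2DM .
\label{eq:sizes}
\end{equation}

Define $h_\ell(j)=1/(r_\ell|T_\ell|)$ for $j\in T_\ell$, $h_\ell(j)=1/|P_\ell|$ for $j\in P_\ell$, and $h_\ell(j)=0$ otherwise. Then $\sum_jh_\ell(j)\le2$. With $\Lambda=n^3$, the independent lengths are as follows.
\begin{itemize}
\item Job $j$ is \emph{long at level $\ell$} with probability $\varepsilon^\ell h_\ell(j)$. Its length is then $L_\ell=\Lambda w_\ell\varepsilon^{-m\ell}$.
\item A job of $U$ is \emph{medium} with probability $\mu=1/(4|U|)$. Its length is then $n+1$.
\item Otherwise, a job is \emph{short} and has length $1$.
\end{itemize}
We have $n+1<L_1<\dots<L_K$. The expected number of jobs that are long at level $\ell$ or higher is at most $4\varepsilon^\ell$. Since $4\varepsilon\le1/4$, any given set of jobs is entirely short with probability at least $1/2$.

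\subsection{A policy that idles}
Substantial waiting occurs only when $m$ long jobs occupy all machines. Most long jobs of level $\ell$ come from the small set $P_\ell$. A policy that processes $T_\ell$ before $P_\ell$, and that recognizes the level in time, can move $P_\ell$ to the end, where few jobs wait behind it.

Our policy has two phases. In phase one, it starts the jobs in the order $U,J_0,\dots,J_D$ at the times $0,n+1,2(n+1),\dots$. Before each start it thus knows whether the previous job is long. Phase one ends as soon as a set $A$ of $m-1$ long jobs has been found.

A level $\ell$ is then called \emph{relevant} if $A\subseteq T_\ell\cup P_\ell$, and so are its sets $T_\ell$ and $P_\ell$. The \emph{key} of a job is the size of the smallest relevant set that contains it, or $\infty$ if there is none. In phase two, the policy starts the remaining jobs without idling, in order of non-increasing key.
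\begin{lemma}[Cost with Idle Time]
\label{lem:idle}
This policy has cost $O_m(\Lambda DM)$.
\end{lemma}
The choice of $Q_s$ is where two and three machines differ. For $m\ge3$, two long jobs are available to recognize the level, and they typically have few address coordinates in common. For $m=2$, a single long job leaves about $C$ levels relevant. Their sets must have geometrically decreasing sizes to avoid delaying each other, and this takes exponentially many levels.

\subsection{Non-idling policies}
We bound the cost of a non-idling policy using realizations with exactly $m$ long jobs. Fix a level $\ell$ and a set $I\subseteq U$, where $I=\emptyset$ if $\ell=1$. Choose a job $x\in P_\ell$ and an $(m-1)$-subset $Y\subseteq T_\ell$ uniformly and independently. In the \emph{planted realization}, the jobs of $Y\cup\{x\}$ are long at level $\ell$, those of $I$ are medium, and all others are short.
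\begin{lemma}[Planted Realizations]
\label{lem:planted}
Let $k=\delta|T_\ell|$ be a positive integer. Let $\pi$ be the probability that, in the planted realization, $x$ has rank greater than $k$ or starts before all jobs of $Y$. The planted realizations for $(\ell,I)$ together contribute at least
\begin{equation*}
\tfrac12m^{-m}\,\Lambda\,w_\ell r_\ell|P_\ell|\,\mu^{|I|}\,\delta\,(\pi-2m\delta)
\end{equation*}
to the waiting cost.
\end{lemma}
The factor $r_\ell$ is the penalty for processing $P_\ell$ too early. If $m-1$ jobs of $U$ stall, a non-idling policy has to start all jobs before it learns whether these are medium or long. If it starts most of $J_0$ early, it pays the penalty at level $1$. If it starts most of $J_0$ late, it reverses many pairs of jobs from neighboring layers and pays at the other levels.
\begin{lemma}[Cost without Idle Time]
\label{lem:nonidle}
Every non-idling policy has cost $\Omega_m(a\Lambda DM)$.
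\end{lemma}
Th.~\ref{th:lower} follows from Lem.~\ref{lem:idle} and Lem.~\ref{lem:nonidle} by expressing $a$ in terms of $n$.

\section{Non-Idling Policies with Small Loss}
\label{sec:upper}
We now turn to Th.~\ref{th:upper}. Fix any instance and any policy $\Pi$ of finite cost. Let $\tau_k$ be the start time of the job of rank $k$ under $\Pi$, and let $\Sigma=\sum_j\E[X_j]$. The jobs with ranks in $(k/2,k]$ start no earlier than $\tau_k$, so that
\begin{equation}
\sum_{k=1,2,4,\dots}k\,\E[\tau_k]\le2\sum_j\E[S_j] .
\label{eq:dyadic}
\end{equation}
The next lemma extracts from $\Pi$ a sparse family of sets of jobs that should not run together.
\begin{lemma}[Forbidden Sets]
\label{lem:forbidden}
For every $k\in[n]$ there are sets of jobs $B_k$ and $W_k$, with $|B_k|\le4k$ and $|W_k|=O_m(k\log n)$, and a family $H_k$ of $m$-sets of jobs with the following properties.
\begin{enumerate}
\item Each member of $H_k$ meets $W_k$ and has a distinguished element, its head. For every $(m-1)$-set $A$, at most $k$ members have the form $A\cup\{j\}$ with head $j$.
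\item Consider any policy and a random time $t$. Suppose that throughout $[0,t)$ all machines are busy, no job of $B_k$ is running, and the set of running jobs is not in $H_k$. Then $\E[t]=O_m(\E[\tau_k]+\Sigma/n)$.
\end{enumerate}
\end{lemma}
Given an integer $F$, call a power of two $k$ \emph{active} while more than $Fk$ jobs are unstarted. We seek a non-idling policy that respects $B_k$ and $H_k$ for all active $k$. It will lose a factor $O_m(F)$.

For $m\ge3$, the policy starts any job that lies outside $B_k\cup W_k$ for all active $k$. This is possible with $F=O_m(\log n)$.

For $m=2$, the family $H_k$ is a graph, and adaptivity allows a much smaller $F$. Given a further integer $G$, the policy starts any job $j$ such that, for every active $k$,
\begin{itemize}
\item[(a)] $j\notin B_k$,
\item[(b)] $j$ has at most $Gk$ unstarted neighbors in $H_k$, and
\item[(c)] $j$ is not a neighbor in $H_k$ of the job running on the other machine, if any.
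\end{itemize}
Rule (b) ensures that rule (c) excludes few jobs later on. Rule (b) itself is restrictive for only $O(\log\log n)$ values of $k$ at a time, which is the source of the bound.

\section{Related Works}
\label{sec:related}
Work on this model falls into two groups: optimality of simple rules, and approximation. In the first group, Weber, Varaiya, and Walrand~\cite{wvw} show that the shortest expected processing time rule minimizes the expected flow time of stochastically ordered jobs. Our instances are not stochastically ordered and have no bearing on that class. Antoniadis, Hoeksma, Schewior, and Uetz~\cite{ahsu} prove that idling is unnecessary for Bernoulli jobs, see also~\cite[Lem.~2.1]{hwang}. The closest earlier negative result is by Uetz~\cite{uetz}, who shows that optimal policies for the weighted objective may have to idle in order to gain information. Our examples rest on the same motive for idling, but cannot use weights to make a job urgent.

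In the second group, the guarantees of M\"ohring, Schulz, and Uetz~\cite{msu} depend on the coefficients of variation. Im, Moseley, and Pruhs~\cite{imp} give a list policy with ratio $O(\log^2n+m\log n)$ for arbitrary distributions. Two ideas in the proof of Lem.~\ref{lem:forbidden} go back to their work: treating each number $k$ of unstarted jobs separately, and setting aside the riskiest jobs at logarithmically many scales. The truncated-volume estimate in that proof is standard, see~\cite{dgv}. Bernoulli jobs admit better guarantees~\cite{gmz,ahsu,hwang}, and hardness results are given in~\cite{mpuz}.

Unbounded losses were previously shown for particular kinds of policies, including the shortest expected processing time rule~\cite{imp}, index policies~\cite{efmm}, and fixed assignments~\cite{ssu}. Th.~\ref{th:lower} applies to every non-idling policy, however it adapts to its observations.

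\section{Conclusions}
\label{sec:conclusions}
We showed that inserted idle time matters for the expected flow time of equally weighted stochastic jobs. Four jobs suffice for a strict gain, and the gain is unbounded on every number $m\ge2$ of machines. It grows slowly, as a power of $\log\log n$ on two machines and as a power of $\log n$ on three or more. Any constant-factor approximation for general distributions would therefore have to idle on purpose. The exact exponents, and the behavior when $m$ grows with $n$, remain open.

\section{Appendix}
\label{sec:appendix}

\begin{proof}[{\bf Proof of Lem.~\ref{lem:idle}}]
Since $L_K=\Lambda\varepsilon^{-mK}\le\Lambda M$, we have $\sum_j\E[X_j]\le n(n+1)+4\varepsilon L_K=O(\Lambda M)$.

Phase one lasts at most $n(n+1)$, and the jobs that are not long have total length at most $n(n+1)$. For an $m$-set $e$ of long jobs, let $R(e)$ be the number of jobs that start after all jobs of $e$. A long term $x_i$ with $i\ge m$ in~\eqref{eq:list} is the minimal length in the set formed by this job and the $m-1$ longest ones. Therefore
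\begin{equation}
\sum_jS_j\le2n^2(n+1)+\sum_eR(e)\min_{j\in e}X_j ,
\label{eq:tuples}
\end{equation}
where $e$ ranges over the $m$-sets of long jobs. The first term is $O(\Lambda)$. Call $e$ \emph{pure} if its jobs have the same level and no other job is long.

A set with lowest level $\ell$ that is not pure either contains a job of a higher level or is accompanied by another long job. By independence, the expected number of such sets is at most
\begin{equation*}
(4\varepsilon^\ell)^{m-1}4\varepsilon^{\ell+1}+(4\varepsilon^\ell)^m4\varepsilon=5\cdot4^m\varepsilon^{m\ell+1}.
\end{equation*}
Each contributes at most $nL_\ell\le n\Lambda D\varepsilon^{-m\ell}$ to~\eqref{eq:tuples}. Summing over $\ell$ gives $O_m(n\Lambda DK\varepsilon)=O_m(\Lambda DM)$.

Now let $e$ be pure of level $\ell$. Then $A$ consists of the first $m-1$ jobs of $e$ in the order of phase one, and $\ell$ is relevant. The remaining job $z\in e$ starts in phase two. If $e$ meets $P_\ell$, then $z\in P_\ell$, because $T_\ell$ precedes $P_\ell$. Put $y=|P_\ell|$ in this case and $y=|T_\ell|$ otherwise. Every job after $z$ has key at most $y$. Hence $R(e)$ is at most the total size of the relevant sets of size at most $y$. We bound this total by $\nu(e)y$ as follows.

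For $m=2$, the set $A$ is a single job. If it lies in $U$, only level $1$ is relevant. Otherwise it lies in one set $P_{\ell'}$, and for each $s$ in at most one set $T_{(d,s,v)}$. The sets of the latter levels have sizes $M2^{-s}$ and $M2^{-s}/C$. Summing two geometric series and adding the two sets of level $\ell'$ shows that $\nu(e)=6$ suffices.

For $m\ge3$, at most one relevant level $\ell'$ has $A\cap P_{\ell'}\ne\emptyset$, since $P_{\ell'}$ must then contain the jobs of $A$ in its highest layer. Apart from this level and level $1$, there is at most one relevant level for each coordinate on which all addresses in $A$ agree. Let $\gamma(e)$ be the number of agreeing coordinates, summed over all pairs of jobs in $e\setminus U$. As $|A|\ge2$, the choice $\nu(e)=4+2\gamma(e)$ suffices. If $m$ jobs are drawn independently, each uniformly from $T_\ell$ or from $P_\ell$, every pair agrees in at most $1+(C-1)/C$ coordinates in expectation. The mean of $\nu$ under such draws is thus $O_m(1)$.

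A given set $e$ is pure of level $\ell$ with probability at most $\varepsilon^{m\ell}\prod_{j\in e}h_\ell(j)$. The function $h_\ell$ is constant on $T_\ell$ with mass $1/r_\ell$, and constant on $P_\ell$ with mass $1$. Bounding sums over sets by sums over ordered tuples, the pure sets of level $\ell$ contribute at most
\begin{equation*}
L_\ell\,\varepsilon^{m\ell}\cdot O_m\bigl(r_\ell^{-m}|T_\ell|+|P_\ell|\bigr)=O_m(\Lambda w_\ell|P_\ell|)
\end{equation*}
in expectation. Summing over $\ell$ with~\eqref{eq:sizes} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lem.~\ref{lem:planted}}]
We drop the index $\ell$ from $T,P,r,w$. List $Y$ in random order and condition on $x$ and on all elements of $Y$ but one, say $y$. Let $Z$ be the set of the last $k$ jobs in the realization in which only the conditioned jobs are long. This set does not depend on $y$. By (P1), $y$ has rank at most $k$ in the planted realization if and only if $y\in Z$. Since $y$ is uniform on at least $|T|/2$ jobs, this has probability at most $2\delta$.

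Thus, with probability at least $\pi-2m\delta$, the event defining $\pi$ occurs and all jobs of $Y$ have rank greater than $k$. Then $x$ also has rank greater than $k$, and $k$ jobs start at time $L_\ell$ or later.

There are $|P|\binom{|T|}{m-1}\ge|P|(|T|/m)^{m-1}$ planted realizations. Each has probability at least $\frac12\mu^{|I|}\varepsilon^{m\ell}|P|^{-1}(r|T|)^{-(m-1)}$. The claim is trivial if $\pi<2m\delta$. Otherwise their contribution is at least
\begin{equation*}
\tfrac12\mu^{|I|}\varepsilon^{m\ell}(mr)^{-(m-1)}\,L_\ell\,k\,(\pi-2m\delta).
\end{equation*}
Substituting $L_\ell=\Lambda w\varepsilon^{-m\ell}$ and $k=\delta r^m|P|$ proves the claim.
\end{proof}

\begin{proof}[{\bf Proof of Lem.~\ref{lem:nonidle}}]
Fix a non-idling policy. For an $(m-1)$-set $I\subseteq U$, let $\sigma_I$ be the order of the starts when the jobs of $I$ are medium and all others are short. As long as a job is unstarted, some machine processes a short job. Hence all jobs start by time $n$. By (P2), the order is also $\sigma_I$ when the jobs of $I$ are long at level $1$ instead.

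Let $Z_I$ be the set of the last $DM/(16m)$ jobs in $\sigma_I$. Call $I$ \emph{early} if at least half of $J_0$ lies outside $Z_I$, and \emph{late} otherwise.

\emph{Case 1: At least half of the sets $I$ are early.} We apply Lem.~\ref{lem:planted} to level $1$ with $\delta=1/(16m)$. By (P1), $x$ has the same rank in the planted realization as in $\sigma_Y$. Hence $\pi\ge\Prob[x\notin Z_Y]\ge1/4$ and $\pi-2m\delta\ge1/8$. Since $w_1r_1|P_1|=aDM$, the cost is $\Omega_m(a\Lambda DM)$.

\emph{Case 2: At least half of the sets $I$ are late.} Fix a late set $I$. For $x\in J_1\cup\dots\cup J_D$, let $\ell(x)$ be the level with $x\in P_{\ell(x)}$. Let $\varphi(x)$ be the fraction of $T_{\ell(x)}$ that comes after $x$ in $\sigma_I$.

Some layer $J_{d^*}$ with $d^*\ge1$ has at most $M/4$ jobs in $Z_I$. Draw $x_{d^*}$ uniformly from this layer. For $d=d^*,\dots,1$, draw $x_{d-1}$ uniformly from $T_{\ell(x_d)}$. Each $x_d$ is uniform on $J_d$. Indeed, given the segment $s$ of a uniform job in $J_d$, its coordinate $\omega_s$ is uniform, and the sets $T_{(d,s,v)}$, $v\in[Q_s]$, partition $J_{d-1}$ into equal parts. It follows that
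\begin{equation*}
\Prob[x_{d^*}\notin Z_I,\ x_0\in Z_I]\ge\tfrac12-\tfrac14 .
\end{equation*}
On this event $x_{d^*}$ precedes $x_0$ in $\sigma_I$, so $x_d$ precedes $x_{d-1}$ for some $d$. The union bound gives $\sum_{d=1}^{d^*}\E[\varphi(x_d)]\ge1/4$. The mean of $\varphi$ over $J_1\cup\dots\cup J_D$ is therefore at least $1/(4D)$.

Consider a planted realization for $(\ell,I)$ with $\ell\ge2$. By (P1), if $x$ precedes all of $Y$ in $\sigma_I$, it also does so in this realization. Given $x$, this has probability at least $[\varphi(x)-m/|T_\ell|]_+^{m-1}$, where $[z]_+=\max\{z,0\}$. Moreover, $m/|T_\ell|\le m/N\le1/(8D)$. Write $\pi_\ell$ for the probability in Lem.~\ref{lem:planted}. Jensen's inequality yields
\begin{equation*}
\sum_{\ell\ge2}|P_\ell|\,\pi_\ell\ge\sum_{x\in J_1\cup\dots\cup J_D}\Bigl[\varphi(x)-\frac1{8D}\Bigr]_+^{m-1}\ge DM(8D)^{-m}.
\end{equation*}
Choose $\delta=(8D)^{-m}/(4m)$. Then $\delta|T_\ell|$ is an integer because $16m(8D)^m$ divides $N$. Summing Lem.~\ref{lem:planted} over $\ell\ge2$, the set $I$ contributes
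\begin{equation*}
\Omega_m\bigl(\Lambda\,b\,\mu^{m-1}DM\,D^{-2m}\bigr)=\Omega_m\bigl(\mu^{m-1}a\Lambda DM\bigr).
\end{equation*}
Different pairs $(\ell,I)$ have different planted realizations. There are at least $\frac12\binom{|U|}{m-1}$ late sets, and $\mu^{m-1}\binom{|U|}{m-1}\ge(4m)^{-(m-1)}$. The cost is again $\Omega_m(a\Lambda DM)$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:lower}}]
By Lem.~\ref{lem:idle} and Lem.~\ref{lem:nonidle}, the instance with parameter $a$ has $\NI/\OPT=\Omega_m(a)$. Its number of jobs is $(2D+1)CN\prod_sQ_s$. Since $C$, $D$, and $\sum_s\log Q_s$ are at most $K$, the logarithm of this number is $O_m(K\log K)$. Also, $C=a^{2m^3+m}$.

For $m=2$, we have $K\le D2^{C+1}$, so the double logarithm of the number of jobs is $O(C)=O(a^{18})$. For $m\ge3$, we have $K=1+a^{4m^3+3m}$, so its logarithm is $O_m(a^{5m^3})$. Given a large $n$, take the largest $a$ whose instance has at most $n$ jobs.
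\end{proof}

\begin{proof}[{\bf Proof of Lem.~\ref{lem:forbidden}}]
Let $\theta=2\E[\tau_k]$ and $p_j(x)=\Prob[X_j>x]$. We construct $B_k$, a preliminary family $H$, and then $W_k$ and $H_k$.

\emph{Step 1: The set $B_k$.} Let $B_k$ contain the jobs with $\Prob[S_j\le\theta]<1/4$ under $\Pi$, and let $V$ be its complement. By Markov's inequality, $\Prob[\tau_k\le\theta]\ge1/2$. Each $j\in B_k$ thus satisfies $\Prob[S_j>\theta,\ \tau_k\le\theta]\ge1/4$. Fewer than $k$ jobs start after $\tau_k$, and so $|B_k|\le4k$.

Among the jobs that one machine starts in $[0,\theta]$, at most one has $X_j>\theta$, and the values $\min\{X_j,\theta\}$ sum to at most $2\theta$. Since $S_j$ and $X_j$ are independent,
\begin{equation}
\sum_{j\in V}\E[\min\{X_j,\theta\}]\le8m\theta,\qquad\sum_{j\in V}p_j(\theta)\le4m .
\label{eq:volume}
\end{equation}

\emph{Step 2: The family $H$.} We extend $\Pi$ to all observation histories, for example by starting no further jobs where it is undefined. For a realization $y$ and a set of jobs $e$, let $y^e$ be obtained by making the jobs of $e$ infinitely long. Let $H(y)$ consist of the $m$-sets $e\subseteq V$ for which fewer than $k$ jobs are never started by $\Pi$ on $y^e$.

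The head of $e\in H(y)$ is a member that is never started on $y^e$, if there is one, and otherwise the member that is started last. In the latter case all machines are then blocked, so the head is the last job that starts at all. In both cases, at least $n-k$ jobs are started on $y^e$, and the head $j$ is not among the first $n-k$. By (P1), these first $n-k$ jobs are the same on $y^{e\setminus\{j\}}$. Hence, given $e\setminus\{j\}$, there are at most $k$ choices for the head $j$.

Define
\begin{equation*}
f_y(x)=\sum_{e\subseteq V,\ |e|=m,\ e\notin H(y)}\ \prod_{j\in e}p_j(x),\qquad\Gamma(y)=|\{j\in V:y_j>\theta\}| .
\end{equation*}
Let $x\ge\theta$, and let $X$ be the random vector of lengths. The event $e\notin H(X)$ does not depend on the coordinates in $e$. Resampling these coordinates increases $\Gamma$ by at most $m$, so
\begin{equation*}
\E\bigl[1_{\{\Gamma(X)\le8m\}}f_X(x)\bigr]\le\sum_e\Prob\bigl[\Gamma(X)\le9m,\ e\notin H(X),\ X_j>x\ \forall j\in e\bigr].
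\end{equation*}
By (P2), each event on the right implies that at least $k$ jobs are unstarted at time $x$, that is, $\tau_k>x$. At most $\binom{9m}{m}$ of the events occur together. The right-hand side is thus at most $\binom{9m}{m}\Prob[\tau_k>x]$.

By~\eqref{eq:volume} and Markov's inequality, $\Prob[\Gamma(X)\le8m]\ge1/2$. Integrating over $x$, we find a realization $y$ such that $H=H(y)$ and $f=f_y$ satisfy
\begin{equation}
\int_\theta^\infty f(x)\,dx\le2\binom{9m}{m}\E[\tau_k].
\label{eq:nonedges}
\end{equation}

\emph{Step 3: The set $W_k$.} Let $\kappa=4m^2k$. Let $q(x)$ be the sum of the $p_j(x)$, $j\in V$, with the $\kappa$ largest terms omitted (all terms if $|V|\le\kappa$). We claim that
\begin{equation}
f(x)\ge q(x)^m/(2\,m!).
\label{eq:q}
\end{equation}
Assume $q(x)>0$, and cap all $p_j(x)$ at the $\kappa$th largest value. The capped values sum to at least $q(x)$. After normalization they form a distribution with atoms of at most $1/\kappa$. Take $m$ independent draws from it. Two draws coincide with probability at most $\binom m2/\kappa\le1/8$. By the bound on heads, the draws form a member of $H$ with probability at most $mk/\kappa\le1/8$. With probability at least $1/2$ they therefore form an $m$-set outside $H$, which gives~\eqref{eq:q}.

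The function $q$ is non-increasing and right-continuous, tends to zero, and has $q(\theta)\le4m$. For $i=0,\dots,i^*$ with $i^*=\lceil\log_2(4mn)\rceil$, let $x_i$ be the least $x\ge\theta$ with $q(x)\le4m2^{-i}$. Let $W_k$ contain all jobs omitted from $q(x_0),\dots,q(x_{i^*})$. Then $|W_k|\le\kappa(i^*+1)$.

Put $g(x)=\sum_{j\in V\setminus W_k}p_j(x)$. For $x\in[x_i,x_{i+1})$ we have $g(x)\le q(x_i)\le2q(x)$. For $x\ge x_{i^*}$ we have $g(x)\le1/n$. With~\eqref{eq:q}, it follows for all $x\ge\theta$ that
\begin{equation}
\sum_{e\subseteq V\setminus W_k,\ |e|=m}\ \prod_{j\in e}p_j(x)\le\frac{g(x)^m}{m!}\le2^{m+1}f(x)+\frac{g(x)}{n}.
\label{eq:pruned}
\end{equation}
Let $H_k$ consist of the members of $H$ that meet $W_k$. Property 1 holds by construction.

\emph{Step 4: Property 2.} At each time in $[0,t)$, either some running job has been processed for at most $\theta$, or all $m$ running jobs have been processed for longer. Hence
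\begin{equation*}
t\le\sum_{j\in V}\min\{X_j,\theta\}+\sum_{e\subseteq V,\ |e|=m,\ e\notin H_k}\Bigl[\min_{j\in e}X_j-\theta\Bigr]_+ .
\end{equation*}
The term for $e$ has mean $\int_\theta^\infty\prod_{j\in e}p_j(x)\,dx$. Each such $e$ is outside $H$ or disjoint from $W_k$. Now~\eqref{eq:volume}, \eqref{eq:nonedges}, \eqref{eq:pruned}, and $\int_0^\infty g(x)\,dx\le\Sigma$ give the claim.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:upper}}]
We first show that the policies of Sec.~\ref{sec:upper} always find a job. Let $u\ge1$ jobs be unstarted. The active values of $k$ sum to less than $2u/F$. For $m\ge3$, the number of excluded jobs is $O_m(\log n)\cdot u/F$. This is less than $u$ for a suitable $F=O_m(\log n)$.

For $m=2$, choose $\lambda=O(\log n)$ with $\lambda\ge2$ and $2|W_k|\le\lambda k$ for all $k$. Set
\begin{equation*}
G=8\lceil\log_2(16\lambda)\rceil,\qquad F=16G .
\end{equation*}
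Direct each edge of $H_k$ towards its head, so that all out-degrees are at most $k$. This gives two bounds on the number of jobs that violate (b) for a given $k$.

First, the unstarted jobs span at most $ku$ edges. At most $2u/G$ of them therefore violate (b). Second, a job outside $W_k$ has all its neighbors in $W_k$. If its degree exceeds $2k$, it receives more than $k$ of the at most $k|W_k|$ edges that leave $W_k$. Hence at most $2|W_k|\le\lambda k$ jobs violate (b).

We use the second bound for $k\le u/(8\lambda)$, where it sums to at most $u/4$. We use the first for the at most $\log_2(16\lambda)$ other active values, where it also sums to at most $u/4$.

Every $k$ that is active now was active when the running job started. By (b), that job has at most $Gk$ unstarted neighbors in $H_k$. Rules (a) and (c) together thus exclude at most $(4+G)\,2u/F\le u/4$ jobs. In total at most $3u/4$ jobs are excluded, and the policy is well defined.

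It remains to bound the cost. For a power of two $k$ with $Fk<n$, let $t_k$ be the time at which our policy starts the job of rank $Fk+1$. Throughout $[0,t_k)$ all machines are busy with jobs that were started while $k$ was active. None of these jobs is in $B_k$. The running set is not in $H_k$, by rule (c) if $m=2$ and because it avoids $W_k$ if $m\ge3$. Lem.~\ref{lem:forbidden} therefore applies to $t_k$.

The jobs with ranks in $(Fk,2Fk]$ start by time $t_k$, and those of rank at most $F$ start by time $\sum_jX_j$. The cost is at most
\begin{equation*}
(1+F)\Sigma+F\sum_kk\,\E[t_k]=O_m(F)\Bigl(\Sigma+\sum_kk\,\E[\tau_k]\Bigr),
\end{equation*}
where we used $\sum_kk\le2n$. By~\eqref{eq:dyadic}, this is $O_m(F)$ times the cost of $\Pi$. Taking the infimum over $\Pi$ completes the proof.
\end{proof}
\end{document}
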